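# An elementary proof of the purely magnetic tunneling formula

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the Bonnaillie-Noël–Hérau–Raymond formula for the splitting of the first two eigenvalues of the magnetic Neumann Laplacian on a symmetric planar domain. We obtain the sharp tangential decay estimate by integration by parts, after adding an explicit phase to the usual Agmon weight. No pseudodifferential calculus is needed. We also compute the phase constant $\alpha_0$ in closed form.

## 1. Introduction

Let $\Omega\subset\mathbb R^2$ be smooth, bounded and simply connected, with boundary $\Gamma$ of length $2L$. Let $\lambda_1(h)\le\lambda_2(h)\le\cdots$ be the eigenvalues of the operator $\mathscr L_h$ defined by the form
$$\int_\Omega|(-ih\nabla-\mathbf A)\psi|^2dx,\qquad \psi\in H^1(\Omega),\qquad \mathbf A=(0,-x_1).$$

**Assumption.** $\Omega$ is symmetric about the $x_2$-axis. The curvature $\kappa$ of $\Gamma$ attains its maximum at exactly two points. They lie off the axis, and $\kappa''<0$ at both.

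Let $s$ be counterclockwise arc length, measured from the upper point of $\Gamma$ on the axis. Then $\kappa$ is even and $2L$-periodic. Its maxima, the *wells*, are $s_r\in(-L,0)$ and $s_\ell=-s_r$.

Let $\mu(\xi)$ be the lowest eigenvalue of the de Gennes operator $\mathfrak L_\xi=-\partial_\tau^2+(\xi-\tau)^2$ on $\mathbb R_+$, with the Neumann condition. Let $u_\xi>0$ be the normalized eigenfunction. The function $\mu$ has a unique minimum, at a point $\xi_0>0$. This minimum is non-degenerate, and $\Theta_0:=\mu(\xi_0)=\xi_0^2<1$ [DH, FH10]. Put
$$u=u_{\xi_0},\quad d=\frac{\mu''(\xi_0)}2,\quad C_1=\frac{u(0)^2}3,\quad V=\frac{C_1}{d}(\kappa_{\max}-\kappa),\quad g=\sqrt{V''(s_r)/2},$$
$$\mathsf S_{\mathsf u}=\int_{s_r}^{s_\ell}\sqrt V,\qquad \mathsf S_{\mathsf d}=\int_{s_\ell}^{s_r+2L}\sqrt V,\qquad \mathsf S=\min(\mathsf S_{\mathsf u},\mathsf S_{\mathsf d}),$$
$$\mathsf A_{\mathsf u}=\exp\Big(-\int_{s_r}^0\frac{(\sqrt V)'-g}{\sqrt V}\Big),\qquad \mathsf A_{\mathsf d}=\exp\Big(-\int_{s_\ell}^L\frac{(\sqrt V)'-g}{\sqrt V}\Big),$$
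$$\omega=\frac{|\Omega|}{2Lh}-\frac{\xi_0}{h^{1/2}},\qquad \alpha_0=\frac{\kappa_{\max}-\pi/L}{18\,\Theta_0}-\frac{C_1\kappa_{\max}}{2\xi_0}.\tag{1}$$

**Theorem.** *As $h\to0$,*
$$\lambda_2(h)-\lambda_1(h)=2|\tilde w(h)|+O\big(h^{\frac{13}8+\frac1{16}}e^{-\mathsf S/h^{1/4}}\big),$$
*where*
$$\tilde w(h)=\mu''(\xi_0)h^{\frac{13}8}\sqrt{\frac g\pi}\Big(\mathsf A_{\mathsf u}\sqrt{V(0)}\,e^{-\mathsf S_{\mathsf u}/h^{1/4}}e^{iL(\omega-\alpha_0)}+\mathsf A_{\mathsf d}\sqrt{V(L)}\,e^{-\mathsf S_{\mathsf d}/h^{1/4}}e^{-iL(\omega-\alpha_0)}\Big).$$

### Previous results

Helffer and Morame [HM] found the curvature term in $\lambda_1(h)$, and Fournais and Helffer [FH06] expanded the eigenvalues for a single well. Bonnaillie-Noël, Hérau and Raymond constructed WKB solutions [BHR16a] and conjectured the tunneling formula for the ellipse [BHR16b].

They proved the theorem in [BHR22], with remainder $o(h^{13/8}e^{-\mathsf S/h^{1/4}})$ and with $\alpha_0$ defined through a transport equation. Section 5 shows that their $\alpha_0$ equals ours. We have corrected two misprints in their arXiv text. It prints $C_1$ as $u(0)^2/6$, and it has $+g$ in $\mathsf A_{\mathsf u}$, which makes the integral diverge.

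The core of [BHR22] is an optimal tangential Agmon estimate. Its proof uses operator-valued pseudodifferential calculus, a four-term Grushin parametrix, the Fefferman–Phong inequality and the removal of a frequency cutoff. The estimate is then combined with a reduction to a boundary layer, one-well operators, WKB series to all orders and an interaction matrix. The later works [FHK, AA, HKS] adapt or quote this argument. I know of no other proof.

### What is new

The proof below uses none of that machinery. It works directly with the two eigenfunctions on $\Omega$ and solves one transport equation.

The main idea is as follows. Put $\varepsilon=h^{1/4}$. In Agmon's identity for $\mathscr L_h/h$, a real weight $e^{\varphi(s)/\varepsilon}$ costs $\varepsilon^2\varphi'^2$. The sharp estimate requires the smaller cost $d\,\varepsilon^2\varphi'^2$, where $d\approx0.59$. We show that the complex weight
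$$\exp\Big(\frac{\varphi(s)}\varepsilon+i\varepsilon\varphi'(s)\frac{u'(\tau)}{u(\tau)}\Big),\qquad \tau=\operatorname{dist}(x,\Gamma)/\varepsilon^2,$$
has exactly this cost (Proposition 4). The closed formula (1) for $\alpha_0$ also appears to be new.

Several ideas are borrowed, and each is proved here in the form needed. Identity (6) is a linear version of the energy decoupling of Correggi and Rougerie [CR]. Agmon identities with complex weights appear, for electric wells, in [R]. The quasimode is a truncated form of the ansatz of [BHR16a]. The logarithmic correction to the weight comes from [HS], and the flux formula for the splitting goes back to Herring [H].

### Standard facts used

Besides the properties of $\mu$ above and basic spectral theory, we use the following.

* **(F1)** The IMS localization formula, and the bound $\|(-ih\nabla-\mathbf A)\psi\|^2\ge h\|\psi\|^2$ in a unit field when $\psi$ vanishes on the boundary [FH10].
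* **(F2)** For complex $\xi$ near $\xi_0$, $\mu(\xi)$ and $u_\xi$ are holomorphic, with $\int u_\xi^2=1$ and
$$\mu'(\xi)=2\int_0^\infty(\xi-\tau)u_\xi^2\,d\tau.\tag{2}$$
The operator $\mathfrak L_\xi-\mu(\xi)$ is invertible on $\{b:\int u_\xi b=0\}$ [K, Ch. VII]. The function $u_\xi$ is Schwartz, and the inverse preserves the Schwartz class, uniformly in $\xi$. As for real $\xi$ [FH10, §3.2], this follows by testing the equation with polynomial weights.

Throughout, $\varepsilon$ is small, $c,C>0$ are independent of $\varepsilon$, and inner products are linear in the first argument.

## 2. The de Gennes ground state

Define
$$\beta=-(u'/u)',\qquad M_\xi=\partial_\tau+\tau^2(\xi-\tau)+2\tau(\xi-\tau)^2,\qquad \Lambda(\xi)=-\int_0^\infty u_\xi M_\xi u_\xi\,d\tau .$$

**Lemma 1.**

(a) *$\beta(0)=0$, $(\beta u^2)'=2(\xi_0-\tau)u^2$ and $0\le\beta<1$. In particular $|u'/u|\le\tau$.*

(b) *$\int\beta^2u^2=2\int(\xi_0-\tau)uu'=1-d$, and $d=3\xi_0C_1$.*

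(c) *$\Lambda(\xi_0)=C_1$, $\Lambda'(\xi_0)=-3C_1^2$ and $\mu'''(\xi_0)=6C_1(1-3d)$.*

*Proof.* Write $y=\tau-\xi$ and $k(\xi)=u_\xi(0)^2$. In (a) and (b), take $\xi=\xi_0$.

(a) The function $\beta u^2=u'^2-(y^2-\Theta_0)u^2$ vanishes at $0$ and at $\infty$, and has derivative $-2yu^2$. It increases and then decreases, so $\beta\ge0$.

For $z=u'+yu$ we have $(e^{-y^2/2}z)'=(1-\Theta_0)e^{-y^2/2}u>0$. Since $e^{-y^2/2}z\to0$ at infinity, $z<0$. Hence $((1-\beta)u^2)'=2uz<0$. Since $(1-\beta)u^2\to0$, we get $\beta<1$.

(b) Apply $\partial_\xi+\partial_\tau$ to the eigenvalue equation. At $\xi_0$, this shows that $\partial_\xi u_\xi+u'$ is a decaying solution of the same ODE as $u$, hence a multiple of $u$. The normalization gives
$$\partial_\xi u_\xi|_{\xi_0}=-u'-\tfrac12ku,\qquad k'(\xi_0)=-k^2.\tag{3}$$
Differentiating (2) now gives $1-d=2\int(\xi_0-\tau)uu'$. By integration by parts, this equals $1-\xi_0k$. It also equals $\int(\beta u^2)'u'/u=\int\beta^2u^2$.

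(c) The function $n=u_\xi^2$ satisfies $n'''=4(y^2-\mu)n'+4yn$. Integrating this against $1$ and $y^2$, and using (2), gives
$$\mu'=-2\int yn=(\xi^2-\mu)k,\qquad 6\int y^3n=k-(\xi^2+2\mu)\mu'.$$
Since $M_\xi=\partial_\tau+y^3-\xi^2y$, it follows that $\Lambda=\frac k3\big(1-(\xi^2-\mu)^2\big)$. Differentiate the formulas for $\mu'$ and $\Lambda$ at $\xi_0$, using (3). ∎

## 3. A lower bound for the quadratic form

### Coordinates

Let $H=\mathscr L_h/h$, $E_j=\lambda_j(h)/h$ and $\Pi=-i\varepsilon^2\nabla-\varepsilon^{-2}\mathbf A$. On $\Omega$ we use the measure $\varepsilon^{-2}dx$. The form of $H$ is $q(v)=\|\Pi v\|^2$.

Put $t=\operatorname{dist}(x,\Gamma)=\varepsilon^2\tau$. Fix $\delta>0$ so small that $(s,t)$ are coordinates on the *collar* $\{t\le4\delta\}$, that $m=1-t\kappa\in[\frac12,2]$ there, and that $2\delta<\min(s_\ell,L-s_\ell)$. In the collar the measure is $m\,ds\,d\tau$. Fix a smooth function $\zeta(t)\in[0,1]$, equal to $1$ for $t\le\delta$ and to $0$ for $t\ge2\delta$.

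The one-form $-x_1dx_2-(t-\kappa t^2/2)\,ds$ is closed. On $\mathbb R\times[0,4\delta]$ it has a primitive $G$ that is odd in $s$, with $G(s+2L,t)=G(s,t)-|\Omega|$. In the collar we always represent $v$ by $e^{-iG/h-i\xi_0s/\varepsilon^2}v$. Then
$$v(s+2L,\tau)=e^{2iL\omega}v(s,\tau),\tag{4}$$
and the tangential and normal components of $\Pi$ are
$$\Pi_s=m^{-1}\big(D+\xi_0-\tau+\tfrac12\varepsilon^2\kappa\tau^2\big),\qquad \Pi_t=-i\partial_\tau,\qquad\text{where } D=-i\varepsilon^2\partial_s.\tag{5}$$
Integrals in $s$ without limits are over one period.

The antiunitary involution $Uv(x)=\overline{v(-x_1,x_2)}$ commutes with $H$. In the collar it reads $Uv(s,\tau)=\overline{v(-s,\tau)}$.

By Lemma 1 we can fix $R$ with $d_R:=\int_0^R(1-\beta^2)u^2\ge\frac34d$. For $v\in H^1(\Omega)$ define
$$f(s)=\frac1{d_R}\int_0^R(1-\beta^2)\,u\,v(s,\tau)\,d\tau,\qquad [v]=(v,\Pi v),\qquad N=\big\|[v]-f\mathbf u\big\|.$$
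Here $\mathbf u=(u,(\xi_0-\tau)u,-iu')$ in the collar, in the components $(v,\Pi_sv,\Pi_tv)$, and $f\mathbf u=0$ outside the collar. Thus $N$ measures how far $v$ is from the product $f(s)u(\tau)$. Note that $\|[v]\|\le C\|f\|+N$.

### The flat form

For $v$ on $\mathbb R\times\mathbb R_+$ satisfying (4), put
$$[v]_0=\big(v,(D+\xi_0-\tau)v,-i\partial_\tau v\big),\qquad Q_0(v)=\|(D+\xi_0-\tau)v\|^2+\|\partial_\tau v\|^2-\Theta_0\|v\|^2.$$
Here and in Lemma 2 the measure is $ds\,d\tau$.

**Lemma 2.** *If $v$ is $H^1$ and vanishes for large $\tau$, then*
$$Q_0(v)\ge\tfrac34d\,\|Df\|^2\qquad\text{and}\qquad Q_0(v)\ge c\,\|[v]_0-f\mathbf u\|^2 .$$

*Proof.* Write $v=uw$. The equation for $u$ and Lemma 1(a) give
$$Q_0(v)=\iint u^2\big(|\partial_\tau w|^2+|Dw|^2\big)+(\beta u^2)'\operatorname{Re}(\bar w\,Dw).$$
Integrate the last term by parts in $\tau$ and then in $s$, first for smooth $w$ and then by density. It becomes $-2\iint\beta u^2\operatorname{Re}(\overline{\partial_\tau w}\,Dw)$. Hence
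$$Q_0(v)=\iint u^2\,|\partial_\tau w-\beta Dw|^2+(1-\beta^2)u^2\,|Dw|^2.\tag{6}$$
Since $f$ is the average of $w$ on $[0,R]$ with weight $(1-\beta^2)u^2$, the Cauchy–Schwarz inequality gives the first claim.

Let $r=v-fu$. On $[0,R]$ the integrand in (6) is at least $c|\partial_\tau w|^2$. Poincaré's inequality therefore gives $\|r\|^2_{\{\tau<R\}}\le CQ_0(v)$.

Identity (6) also holds for $fu$ and for $r$, and $Q_0(fu)=\|Df\|^2$. Thus $Q_0(r)\le2Q_0(v)+2\|Df\|^2\le CQ_0(v)$. Now (F1), applied with a fixed partition of unity that varies only in $0<\tau<R$, gives
$$(1-\Theta_0)\|r\|^2\le Q_0(r)+C\|r\|^2_{\{\tau<R\}}\le CQ_0(v).$$
The second claim follows, because $\|[r]_0\|^2=Q_0(r)+(1+\Theta_0)\|r\|^2$ and $[v]_0-f\mathbf u=[r]_0+(0,uDf,0)$. ∎

### The form on $\Omega$

One rule handles all the perturbations. Call a field $B$ of Hermitian forms on $\mathbb C^3$ *small* if $|B|\le C\min\{\varepsilon,\varepsilon^2(1+\tau)^2\}$ on $\Omega$. For such a field,
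$$\int_\Omega B([v])=\int|f|^2\Big(\int_0^{\varepsilon^{-1/2}}B(\mathbf u)\,d\tau\Big)ds+O(\mathcal E),\qquad \mathcal E=\varepsilon N^2+\varepsilon^2N\|f\|+\varepsilon^4\|f\|^2.\tag{7}$$
To see this, expand $[v]=f\mathbf u+([v]-f\mathbf u)$, and use $m=1+O(\varepsilon^2\tau)$ and the rapid decay of $\mathbf u$. For any fixed $c>0$ we have $\mathcal E\le cN^2+C\varepsilon^4\|f\|^2$, so $\mathcal E$ can be absorbed in the inequalities below.

Put $E(\nu)=\Theta_0-C_1\kappa_{\max}\varepsilon^2+d\nu\varepsilon^3$.

**Proposition 3.** *For $0\le\nu\le2g$ and $v\in H^1(\Omega)$,*
$$q(v)-E(\nu)\|v\|^2\ge d\varepsilon^2\int\Big(\tfrac12\varepsilon^2|f'|^2+(V-\nu\varepsilon-C\varepsilon^2)|f|^2\Big)ds+cN^2.\tag{8}$$
*Moreover, $E_3\ge E(2g)$.*

*Proof.* Let $Q=q-\Theta_0\|\cdot\|^2$. Choose smooth $\eta_1,\eta_2$ with $\eta_1(\tau)^2+\eta_2(\tau)^2=1$ and $|\eta_j'|\le C\varepsilon^{1/2}$, such that $\eta_1=1$ for $\tau\le\varepsilon^{-1/2}$ and $\eta_1=0$ for $\tau\ge2\varepsilon^{-1/2}$. Put $v_j=\eta_jv$. Then $v_1$ and $v$ have the same $f$.

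By the IMS formula and (5),
$$Q(v)=Q_0(v_1)+Q(v_2)+\int_\Omega\Big(B_1([v_1])-(\eta_1'^2+\eta_2'^2)|v|^2\Big),$$
where
$$B_1(z_0,z_1,z_2)=(1-m^{-1})(|z_2|^2-\Theta_0|z_0|^2)+|z_1|^2-m^{-1}\big|mz_1-\tfrac12\varepsilon^2\kappa\tau^2z_0\big|^2 .$$
The integrand is a small form in $[v]$. Up to $O(\varepsilon^4)$, its inner integral in (7) is
$$\varepsilon^2\kappa\int_0^\infty\Big(-\tau(u'^2-\Theta_0u^2)+\tau(\xi_0-\tau)^2u^2+\tau^2(\xi_0-\tau)u^2\Big)d\tau=\varepsilon^2\kappa\int uM_{\xi_0}u=-C_1\varepsilon^2\kappa .$$
The first equality follows by testing the equation for $u$ against $\tau u$. Applying (7) also to $(\Theta_0-E(\nu))|v|^2$, we get
$$q(v)-E(\nu)\|v\|^2=Q_0(v_1)+Q(v_2)+d\varepsilon^2\int(V-\nu\varepsilon)|f|^2ds+O(\mathcal E).\tag{9}$$

Next, $[v]=\eta_1[v_1]+\eta_2[v_2]$. By (5), $[v_1]=(I+Y)[v_1]_0$ for a matrix $Y$ with $|Y|\le C\varepsilon^2(1+\tau)^2\le C\varepsilon$ on $\operatorname{supp}\eta_1$. Therefore
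$$[v]-f\mathbf u=\eta_1(I+Y)\big([v_1]_0-f\mathbf u\big)+f\big(\eta_1(I+Y)-I\big)\mathbf u+\eta_2[v_2].$$
By (F1), $\|[v_2]\|^2\le CQ(v_2)$. With Lemma 2 this gives
$$\tfrac13Q_0(v_1)+Q(v_2)\ge cN^2-C\varepsilon^4\|f\|^2,\qquad \tfrac23Q_0(v_1)\ge\tfrac12d\varepsilon^4\|f'\|^2 .$$
Inserting these bounds in (9) proves (8).

Finally, take $\nu=2g$. Localize the integral in (8) with a fixed partition $\rho_r^2+\rho_\ell^2+\rho_0^2=1$ on $\Gamma$, at a cost $O(\varepsilon^2)\|f\|^2$. Choose it so that $V\ge0.9g^2(s-s_j)^2$ on $\operatorname{supp}\rho_j$ for $j=r,\ell$, and $V\ge c$ on $\operatorname{supp}\rho_0$.

The oscillator $-\frac12\varepsilon^2\partial_s^2+0.9g^2(s-s_j)^2$ has second eigenvalue $3\sqrt{0.45}\,g\varepsilon>2g\varepsilon$. So the right side of (8) is non-negative when $\rho_rf$ and $\rho_\ell f$ are orthogonal to the respective oscillator ground states. These are two linear conditions on $v$, and the min–max principle gives $E_3\ge E(2g)$. ∎

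## 4. The sharp Agmon inequality

Fix $K>0$. Let $\varphi\in C^{1,1}(\Gamma)$ be real, possibly depending on $\varepsilon$, with
$$|\varphi|+|\varphi'|+\varepsilon|\varphi''|\le K.\tag{10}$$
With $\eta_1$ as above, define Lipschitz functions on $\Omega$ by
$$\hat\varphi=\zeta(t)\varphi(s)+(1-\zeta(t))K,\qquad \vartheta=\varepsilon\varphi'(s)\,\eta_1(\tau)\frac{u'(\tau)}{u(\tau)},\qquad W=e^{\hat\varphi/\varepsilon+i\vartheta}.$$
Put $X=\varepsilon\nabla\hat\varphi$ and $Z=\varepsilon^2\nabla\vartheta$. By Lemma 1(a),
$$|X|+|Z|\le C\varepsilon,\qquad|\vartheta|\le C\min(\varepsilon\tau,\varepsilon^{1/2}).\tag{11}$$

**Proposition 4.** *Let $\psi\in\operatorname{Dom}H$ and $0\le\nu\le2g$. Let $f$ and $N$ be associated with $v=W\psi$. Then*
$$d\varepsilon^2\int(V-\varphi'^2-\nu\varepsilon-C\varepsilon^2)|f|^2ds+cN^2\le2\,\|W(H-E(\nu))\psi\|\,\|v\|.$$

*Proof.* We test against $\psi^\sharp=(1+2i\vartheta)\overline Wv\in H^1(\Omega)$. With $\mathbf p=(\Pi-Z)v$, we have
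$$\Pi\psi=W^{-1}(\mathbf p+iXv),\qquad \Pi\psi^\sharp=\overline W\big((1+2i\vartheta)(\mathbf p-iXv)+2Zv\big).\tag{12}$$
Hence
$$\operatorname{Re}\big(\Pi\psi\cdot\overline{\Pi\psi^\sharp}\big)=|\mathbf p|^2-|X|^2|v|^2+(4\vartheta X+2Z)\cdot\operatorname{Re}(\bar v\,\mathbf p).$$
Substituting for $\mathbf p$ and integrating gives
$$\operatorname{Re}\big\langle W(H-E(\nu))\psi,(1+2i\vartheta)v\big\rangle=q(v)-E(\nu)\|v\|^2+\int_\Omega B([v]),$$
where
$$B([v])=-\big(|X|^2+|Z|^2+4\vartheta\,X\cdot Z\big)|v|^2+4\vartheta\,X\cdot\operatorname{Re}(\bar v\,\Pi v).$$
By (11), $B$ is small. For $\tau\le\varepsilon^{-1/2}$, in tangential and normal components,
$$X=(\varepsilon\varphi'/m,\;0),\qquad Z=\big(O(\varepsilon^2\tau),\,-\varepsilon\varphi'\beta\big).$$
Up to $O(\varepsilon^4)$, the inner integral in (7) is therefore
$$-\varepsilon^2\varphi'^2\int_0^\infty\big(u^2+\beta^2u^2-4(\xi_0-\tau)uu'\big)d\tau=-\varepsilon^2\varphi'^2\big(1+(1-d)-2(1-d)\big)=-d\varepsilon^2\varphi'^2,$$
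by Lemma 1(b). The result follows from (7), (8) and $|1+2i\vartheta|\le2$. ∎

## 5. Quasimodes

The only zero of $V$ in $I_r=[-L-2\delta,2\delta]$ is $s_r$. On $I_r$ put
$$\Phi_r(s)=\Big|\int_{s_r}^s\sqrt V\Big|,\qquad \xi=\xi(s)=\xi_0+i\varepsilon\Phi_r'(s).$$
The function $\Phi_r$ is smooth, with $\Phi_r'^2=V$ and $\Phi_r''(s_r)=g$. Let $E_*=E(g)$.

In the collar, $H=-m^{-1}\partial_\tau m\,\partial_\tau+\Pi_s^2$. Expanding $m^{-1}$ gives
$$e^{\Phi_r/\varepsilon}He^{-\Phi_r/\varepsilon}=\mathfrak L_\xi+\varepsilon^2\mathcal M+O(\varepsilon^4),\qquad \mathcal M=\kappa M_\xi-i\big((\xi-\tau)\partial_s+\partial_s\circ(\xi-\tau)\big).$$
The remainder is a differential operator in $(s,\tau)$ whose coefficients are bounded by $\varepsilon^4$ times a polynomial in $\tau$.

For a smooth function $a(s)$, formula (2) gives
$$P:=\int u_\xi\,\mathcal M(au_\xi)\,d\tau=-\kappa\Lambda(\xi)a-i\mu'(\xi)a'-\tfrac i2\,\partial_s\big(\mu'(\xi)\big)a.$$
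By (F2), the Neumann problem
$$(\mathfrak L_\xi-\mu(\xi))b=Pu_\xi-\mathcal M(au_\xi)$$
has a solution $b(s,\tau)$ that is smooth in $s$ and Schwartz in $\tau$, uniformly in $\varepsilon$. Since $\mu(\xi)-E_*=O(\varepsilon^2)$,
$$(\mathfrak L_\xi+\varepsilon^2\mathcal M-E_*)(au_\xi+\varepsilon^2b)=\big((\mu(\xi)-E_*)a+\varepsilon^2P\big)u_\xi+O(\varepsilon^4).$$

Now expand $\mu$ and $\Lambda$ at $\xi_0$. The terms of order $\varepsilon^2$ cancel because $\Phi_r'^2=V$, and
$$(\mu(\xi)-E_*)a+\varepsilon^2P=d\varepsilon^3\big(2\Phi_r'(a'-i\theta a)+(\Phi_r''-g)a\big)+O(\varepsilon^4).\tag{13}$$
Here, by Lemma 1,
$$\theta=\frac{\mu'''(\xi_0)V/6+\Lambda'(\xi_0)\kappa}{2d}=\frac{\kappa_{\max}-\kappa}{18\,\Theta_0}-\frac{C_1\kappa_{\max}}{2\xi_0}.$$
The term of order $\varepsilon^3$ vanishes for the smooth function
$$a(s)=\exp\int_{s_r}^s\Big(i\theta-\frac{\Phi_r''-g}{2\Phi_r'}\Big).$$
Since $V$ is even and $\int_{-L}^0\kappa=\pi$,
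$$|a(0)|^2=\mathsf A_{\mathsf u},\qquad|a(-L)|^2=\mathsf A_{\mathsf d},\qquad\arg a(0)-\arg a(-L)=\int_{-L}^0\theta=L\alpha_0.\tag{14}$$

Take a smooth cutoff $\rho(s)$ supported in $I_r$ and equal to $1$ on $[-L-\delta,\delta]$. Define two elements of $\operatorname{Dom}H$ by
$$\Psi_r=\Big(\frac g{\pi\varepsilon}\Big)^{1/4}\rho(s)\,\zeta(2t)\,e^{-\Phi_r/\varepsilon}(au_\xi+\varepsilon^2b),\qquad \Psi_\ell=U\Psi_r .$$
Laplace's method gives $\|\Psi_r\|=1+O(\varepsilon)$, and $\langle\Psi_r,\Psi_\ell\rangle$ is exponentially small.

Let $\Phi$ be the even $2L$-periodic function equal to $\Phi_r$ on $[-L,0]$. It is comparable to the squared distance to the wells. On $I_r$ we have $\Phi_r\ge\Phi$, and $\Phi_r\ge\Phi+c$ where $\rho\ne1$. This and the rapid decay in $\tau$ make the cutoff errors negligible. So for $\Psi=\Psi_r$ and $\Psi=\Psi_\ell$,
$$|\Psi|+\varepsilon^{-4}|(H-E_*)\Psi|\le C\varepsilon^{-1/4}e^{-\Phi/\varepsilon}(1+\tau)^{-1}\mathbf 1_{\{t\le\delta\}}.\tag{15}$$
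In particular, $\|(H-E_*)\Psi\|=O(\varepsilon^4)$.

*Remark (the constant $\alpha_0$).* In [BHR22], $L\alpha_0$ is defined as the increment over $[-L,0]$ of the phase of the leading WKB amplitude. Write their WKB series as $e^{-\Phi_r/\varepsilon}(a_\varepsilon u_\xi+b_\varepsilon)$ with $\int u_\xi b_\varepsilon\,d\tau=0$. The eigenvalue equation forces $b_\varepsilon=O(\varepsilon^2)$. Pairing it with $u_\xi$ then shows that the leading term of $a_\varepsilon$ solves the transport equation in (13). That term is therefore a multiple of $a$, and the two definitions agree. The constant $C_1/(2\xi_0)$ in (1) also appears for the disk [HL].

## 6. The eigenfunctions

Choose orthonormal eigenfunctions $\psi_1,\psi_2$ for $E_1,E_2$ with $U\psi_j=\psi_j$. This is possible even if $E_1=E_2$.

### Approximation in $L^2$

By Proposition 3, $E_3\ge E_*+dg\varepsilon^3$. With $z_j=\langle\Psi_r,\psi_j\rangle$, the spectral theorem gives
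$$\Psi_r=z_1\psi_1+z_2\psi_2+O(\varepsilon),\qquad\Psi_\ell=\bar z_1\psi_1+\bar z_2\psi_2+O(\varepsilon).$$
Thus $|z_1|^2+|z_2|^2=1+O(\varepsilon)$ and $z_1^2+z_2^2=O(\varepsilon)$. After changing the sign of $\psi_2$ if necessary, $z_2=-iz_1+O(\varepsilon)$ and $|z_j|^2=\frac12+O(\varepsilon)$.

Since $(E_j-E_*)z_j=\langle(H-E_*)\Psi_r,\psi_j\rangle$, we get $E_j=E_*+O(\varepsilon^4)$. Put $\sigma_1=\bar z_1/(\sqrt2|z_1|)$ and $\sigma_2=i\sigma_1$. Then
$$\psi_j=\sigma_j\Psi_r+\bar\sigma_j\Psi_\ell+e_j,\qquad\|e_j\|=O(\varepsilon).\tag{16}$$

### The weight

Since $V/(2\Phi)\to g$ at the wells, we can fix $K_1>0$ with $V\big(K_1+\frac1{2\Phi}\big)\ge0.9g$ wherever $\Phi>0$. For $s\in[-L,0]$ put
$$\varrho=K_1\varepsilon+\frac{\varepsilon}{2(\varepsilon+\Phi)},\qquad \varphi(s)=\int_{s_r}^s(1-\varrho(s'))\,\Phi'(s')\,\min\Big(1,\frac{|s'|}\varepsilon,\frac{|s'+L|}\varepsilon\Big)ds' .$$
Extend $\varphi$ to be even and $2L$-periodic. The last factor rounds off the corners of $\Phi$, so (10) holds for some fixed $K$. We take $K\ge\mathsf S$. Integration gives
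$$\varphi=\Phi-\tfrac\varepsilon2\log(1+\Phi/\varepsilon)+O(\varepsilon).\tag{17}$$

We have $V-\varphi'^2\ge V\varrho(2-\varrho)\ge0$ everywhere. Where $\Phi\ge9\varepsilon$, we have $0.9\,\varepsilon\big(K_1+\frac1{2\Phi}\big)\le\varrho\le0.1$. Hence
$$V-\varphi'^2\ge\tfrac32g\varepsilon\quad\text{on }\{\Phi\ge9\varepsilon\}.\tag{18}$$

**Proposition 5.** *For this weight, $v=We_j$ satisfies $\|f\|\le C\varepsilon$ and $N\le C\varepsilon^{5/2}$.*

*Proof.* We have $(H-E_j)e_j=-(H-E_j)(\sigma_j\Psi_r+\bar\sigma_j\Psi_\ell)$. By (15) and (17),
$$\|W(H-E_j)e_j\|^2\le C\varepsilon^{15/2}\int\frac{ds}{1+\Phi/\varepsilon}\le C\varepsilon^8 .$$
On $\{\Phi<9\varepsilon,\ \tau<R\}$ the weight $W$ is bounded. Thus $\int_{\{\Phi<9\varepsilon\}}|f|^2\le C\|e_j\|^2\le C\varepsilon^2$.

Write $E_j=E(\nu)$, where $\nu=g+O(\varepsilon)$. Proposition 4 and (18) give
$$\varepsilon^3\|f\|^2+N^2\le C\varepsilon^4(\|f\|+N)+C\varepsilon^5,$$
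which implies both bounds. ∎

## 7. The splitting

Let $\chi_0(s)$ be the continuous $2L$-periodic function equal to $1$ on $[-L+\varepsilon,-\varepsilon]$, equal to $0$ on $[\varepsilon,L-\varepsilon]$, and affine in between. Put $\chi=\zeta(t/2)\chi_0(s)$. Consider the skew-Hermitian form
$$J(\psi,\phi)=q(\chi\psi,\phi)-q(\psi,\chi\phi)=-i\varepsilon^2\int_\Omega\nabla\chi\cdot\big(\psi\,\overline{\Pi\phi}+\bar\phi\,\Pi\psi\big).$$
We have $J(\psi_j,\psi_k)=(E_k-E_j)\langle\chi\psi_j,\psi_k\rangle$. The functions $(1-\chi)\Psi_r$ and $\chi\Psi_\ell$ are exponentially small. So (16) gives
$$J(\psi_1,\psi_1)=0,\qquad|J(\psi_1,\psi_2)|=\big(\tfrac12+O(\varepsilon)\big)(E_2-E_1).\tag{19}$$
It remains to compute $J$. Put $\Delta=\varepsilon^{5/2}e^{-\mathsf S/\varepsilon}$.

**Step 1: reduction to two windows.** On $\{t\ge2\delta\}$ we have $\psi_j=e_j$ and $W=e^{K/\varepsilon}$. By Proposition 5, this region contributes $O(e^{-2\mathsf S/\varepsilon})$ to $J(\psi_j,\psi_k)$.

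The rest of $J$ is $J_0-J_{-L}$. Here, for $p\in\{0,-L\}$,
$$J_p(\psi,\phi)=i\varepsilon^2\iint_{|s-p|<\varepsilon,\ t<2\delta}\big(\psi\,\overline{\Pi_s\phi}+\bar\phi\,\Pi_s\psi\big)\frac{ds\,d\tau}{2\varepsilon}.$$
Let $\|\cdot\|_p$ be the $L^2$ norm on this window for the measure $ds\,d\tau/(2\varepsilon)$.

**Step 2: the errors $e_j$ are negligible.** Say that $\psi$ has *size* $M$ at $p$ if, in the window,
$$[\psi]=F(s)\mathbf u+\mathbf r,\qquad\|F\mathbf u\|_p\le CM,\qquad\|\mathbf r\|_p\le C\varepsilon M .$$
Since $\int_0^\infty(\xi_0-\tau)u^2=0$, functions of sizes $M$ and $M'$ satisfy $|J_p(\psi,\phi)|\le C\varepsilon^3MM'$.

By construction, $\Psi_r$ and $\Psi_\ell$ have size $M_p=\varepsilon^{-1/4}e^{-\Phi(p)/\varepsilon}$. As $2\Phi(0)=\mathsf S_{\mathsf u}$ and $2\Phi(-L)=\mathsf S_{\mathsf d}$, we have $\varepsilon^3M_p^2\le\Delta$.

For $e_j$, formulas (11), (12) and Proposition 5 give, in the collar,
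$$[e_j]=W^{-1}\big(f\mathbf u+O_{L^2}(\varepsilon^2)\big)=e^{-\varphi(s)/\varepsilon}\big(f\mathbf u+O_{L^2}(\varepsilon^2)\big).$$
The second equality holds because $e^{\varphi/\varepsilon}W^{-1}$ has modulus at most $1$ and differs from $1$ by at most $C\varepsilon\tau$.

In the window, (17) gives $e^{-\varphi/\varepsilon}\le C\varepsilon^{-1/2}e^{-\Phi(p)/\varepsilon}$. Also $\|\cdot\|_p\le C\varepsilon^{-1/2}\|\cdot\|$ and $\|f\|\le C\varepsilon$. Thus $e_j$ has size $\varepsilon^{1/4}M_p$. Dropping the $e_j$ in (16) therefore changes $J(\psi_j,\psi_k)$ by $O(\varepsilon^{1/4}\Delta)$.

**Step 3: the quasimodes.** Put $\xi_p^*=\xi_0+i\varepsilon\Phi_r'(p)$. In the window, $\xi(s)=\xi_p^*+O(\varepsilon^2)$. Hence, with errors rapidly decreasing in $\tau$,
$$(\Psi_r,\Pi_s\Psi_r)=\Big(\frac g{\pi\varepsilon}\Big)^{1/4}e^{-\Phi_r(s)/\varepsilon}\Big(a(s)\,u_{\xi_p^*}\cdot(1,\ \xi_p^*-\tau)+O(\varepsilon^2)\Big).$$
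By (4),
$$(\Psi_\ell,\Pi_s\Psi_\ell)(s,\tau)=e^{2ip\omega}\,\overline{(\Psi_r,\Pi_s\Psi_r)(2p-s,\tau)}.$$

Since $\xi_p^*-\xi_0$ is purely imaginary, $|u_{\xi_p^*}|^2=u^2+O(\varepsilon^2)$. Using $\int(\xi_0-\tau)u^2=0$ again, we see that $J(\Psi_r,\Psi_r)$ and $J(\Psi_\ell,\Psi_\ell)$ are $O(\varepsilon\Delta)$.

For the cross term, note that $\Phi_r(s)+\Phi_r(2p-s)=2\Phi(p)$ and $a(s)a(2p-s)=a(p)^2+O(\varepsilon^2)$. By (2),
$$J_p(\Psi_r,\Psi_\ell)=i\varepsilon^2\Big(\frac g{\pi\varepsilon}\Big)^{1/2}e^{-2\Phi(p)/\varepsilon}e^{-2ip\omega}\big(a(p)^2\mu'(\xi_p^*)+O(\varepsilon^2)\big).$$
Here $\mu'(\xi_p^*)=2id\varepsilon\Phi_r'(p)+O(\varepsilon^2)$, with $\Phi_r'(0)=\sqrt{V(0)}$ and $\Phi_r'(-L)=-\sqrt{V(L)}$. So $T:=J(\Psi_r,\Psi_\ell)$ satisfies
$$T=-2d\,\varepsilon^{5/2}\sqrt{\frac g\pi}\Big(a(0)^2\sqrt{V(0)}\,e^{-\mathsf S_{\mathsf u}/\varepsilon}+e^{2iL\omega}a(-L)^2\sqrt{V(L)}\,e^{-\mathsf S_{\mathsf d}/\varepsilon}\Big)+O(\varepsilon\Delta).$$
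By (14), the two terms have relative phase $2L(\omega-\alpha_0)$, and
$$h|T|=|\tilde w(h)|+O(\varepsilon h\Delta).\tag{20}$$

**Step 4: conclusion.** By Steps 1–3 and (16),
$$J(\psi_1,\psi_1)=2i\operatorname{Im}(\sigma_1^2T)+O(\varepsilon^{1/4}\Delta),\qquad J(\psi_1,\psi_2)=2i\operatorname{Re}(\sigma_1^2T)+O(\varepsilon^{1/4}\Delta).$$
The first quantity vanishes by (19), and $|\sigma_1|^2=\frac12$. Hence $|J(\psi_1,\psi_2)|=|T|+O(\varepsilon^{1/4}\Delta)$. Since $T=O(\Delta)$, (19) gives
$$E_2-E_1=2|T|+O(\varepsilon^{1/4}\Delta).$$
Multiply by $h$ and use (20). As $h\Delta=h^{13/8}e^{-\mathsf S/h^{1/4}}$ and $\varepsilon^{1/4}=h^{1/16}$, this proves the theorem. ∎
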